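\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}

\begin{document}
\title{Analytical Investigation of the Angle of Repose\\ and the Avalanches of Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A pile of nonspherical grains is studied in the Oslo model, where the
shape of the grains enters through a random threshold for the local
slope. For every bounded distribution of thresholds we prove that the
pile has a size--independent angle of repose, with corrections of order
at most $N^{-1/4}\sqrt{\ln N}$ for $N$ grains. Unless all thresholds are
equal, the avalanche statistics are enclosed between two power laws,
which confine the size exponent to $3/2\le\tau\le 8/5$. A small fraction
$p$ of high thresholds raises the slope by an amount of order $p^{1/2}$
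or $p^{2/3}$, depending on their strength.
\end{abstract}

\section{Introduction}

A heap which is fed grain by grain chooses its own slope and maintains it
by avalanches of widely varying size. This behaviour motivated the idea
of self organized criticality~\cite{btw}. The shape of the grains matters
for both the slope and the avalanches. Buchholtz and P\"oschel~\cite{bp}
simulated heaps of the order of a thousand nonspherical grains without
static friction. They observed an angle of repose which depends on the
shape of the grains but not on their number, and a distribution of
avalanche sizes close to $s^{-\tau}$ with $\tau\approx1.4$. Later
experiments with rice gave a power law for elongated grains but not for
rounder ones~\cite{frette}.

The standard reduced description of such heaps is the Oslo
model~\cite{oslo}. Dhar~\cite{dhar} showed that it is abelian and becomes
exactly stationary after finitely many drops. Large simulations by
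Grassberger, Dhar and Mohanty~\cite{gdm} give the slope $1.732594(4)$ and
$\tau=1.5556(5)$. The model can be mapped to a pinned elastic
line~\cite{pb}, for which there are nonrigorous predictions of the
exponents~\cite{nf,sw}. Stable configurations of such a line were
constructed in~\cite{djs}. Avalanche exponents have been derived for a
directed variant~\cite{pruessner} and bounded for sandpiles with
deterministic topplings~\cite{bhj}.

Recently there has been rigorous progress on a related stochastic model,
the one--dimensional activated random walk. Its stationary density
converges~\cite{hjj}, and under central driving the probability that an
avalanche has extent at least $n$ decays more slowly than
$1/n$~\cite{hjjm,jjm}. These works bound the avalanche tail from below
only. Any bound below $1$ on the fluctuation exponent of the particle
number is left open in~\cite{jjm}.

In this paper we prove the counterparts of the observations of~\cite{bp}
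for arbitrarily large Oslo piles with any bounded threshold distribution.
We bound the analogous fluctuation exponent by $1/2$, and we bound the
avalanche exponents from both sides. To our knowledge these are the first
two--sided power law bounds for an undirected one--dimensional pile with
random toppling rules. The theorems concern the threshold model. They do
not cover the Newtonian equations of motion integrated in~\cite{bp}.

\section{The Model}

The platform carries columns $x=1,\dots,L$ of heights $h_x$, which are
initially zero. We set $h_{L+1}=0$ and call $z_x=h_x-h_{x+1}$ the local
slope. A column which has already passed on $k$ grains topples if
$z_x>\theta(x,k)$, i.e.\ it passes one more grain to the right. Grains
are dropped on column~1, each after the pile has come to rest.

The thresholds $\theta(x,k)$, $x,k\in\mathbb Z$, are independent and
identically distributed integers. Their smallest and largest possible
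values are $a$ and $b$, with $1\le a\le b<\infty$. They represent the
different positions in which a nonspherical grain can rest on its
neighbours. The usual Oslo model has $a=1$ and $b=2$ with equal
probabilities. A slope decreases only when its own column topples, and
then by at most~2. Hence $0\le z_x\le b$ at rest.

After $T$ drops let $u(x)$ be the number of grains which have left
column~$x$. With the boundary values
\begin{equation}
u(0)=T,\qquad u(L+1)=u(L) \label{bc}
\end{equation}
we have $h_x=u(x-1)-u(x)$ and
\[
z_x=\Delta u(x)=u(x-1)-2u(x)+u(x+1).
\]
We call an integer function $\gamma$ on an interval a \emph{path}. It is
\emph{stable} if $\Delta\gamma(x)\le\theta(x,\gamma(x))$ at all interior
points. Lowering the neighbours of a point preserves stability at that
point. In particular the minimum of two stable paths is stable. We need
four further properties. The first two are forms of the tilt
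symmetry~\cite{nf} and of the least action principle~\cite{flp}.

\medskip\noindent
\emph{Tilt symmetry.} For a fixed integer function $g$ the thresholds
$\theta(x,k-g(x))$ have the same joint law as $\theta(x,k)$. The path
$\gamma+g$ is stable for the new thresholds exactly when
$\Delta\gamma(x)+\Delta g(x)\le\theta(x,\gamma(x))$. Adding an affine
function therefore does not change the statistics of stable paths.

\medskip\noindent
\emph{Least action.} Let $\gamma\ge0$ be stable with $\gamma(0)\ge T$ and
$\gamma(L+1)=\gamma(L)$, for example the constant $T$. The first toppling
to carry $u$ above $\gamma$ would occur at a point with $u(x)=\gamma(x)$,
while $u\le\gamma$. There
$\Delta u(x)\le\Delta\gamma(x)\le\theta(x,u(x))$, so this toppling cannot
occur. Thus the pile comes to rest at the smallest nonnegative stable
path satisfying~(\ref{bc}). The same argument applies on an infinite
platform.

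Every stable path satisfying~(\ref{bc}) is at least $T-bL(L+1)/2$. Hence
there is a smallest one, $u_T$, without any sign condition, and it
describes the pile once $T\ge bL(L+1)/2$. By tilt symmetry the law of
$u_T-T$ does not depend on $T$. This is the stationary state
of~\cite{dhar}. We fix such a $T$ and write $f=u_T$.

\medskip\noindent
\emph{Local minimality.} On each interval in $[0,L]$, $f$ is the smallest
stable path with its own end values. Otherwise a smaller piece could be
substituted. The same holds on $[x,L+1]$, given $f(x)$ and the right
boundary condition.

\medskip\noindent
\emph{Fresh thresholds.} To decide whether $u_T$ equals a given path, one
checks that this path is stable and that no smaller path
satisfying~(\ref{bc}) is stable. No threshold above the path is involved.
Given $f$, the thresholds $\theta(x,k)$ with $k>f(x)$ are therefore still
independent with their original law.

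\medskip
The next avalanche is $v=u_{T+1}-u_T\ge0$. It spreads from column to
column, so $v$ is positive exactly on an interval $[0,r]$. We call
$\min(r,L)$, again denoted by $r$, its \emph{range}, and
$s=\sum_{x=1}^Lv(x)$ its \emph{size}. For an avalanche which stays on the
platform, $s$ is the horizontal shift of the centre of mass times the
number of grains. Stationarity gives
\begin{equation}
\E\,v(x)=1\qquad\text{for all }x. \label{mean}
\end{equation}

\section{Results}

Constants $c,C>0$ may change from line to line. They may depend on the
threshold distribution and on $\varepsilon$, but never on $L$. At a length
scale $n$, ``with high probability'' means with probability at least
$1-Cn^{-10}$.

We shall apply estimates for paths with fixed boundary values to the
random path $f$. A union bound over boundary values is also used
in~\cite{jjm}. In the following version its cost is independent of the
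size of the platform.

\begin{lemma}\label{union}
Let $2\le n\le L$. For $0\le x<y\le n$ and $\alpha,\beta\in\mathbb Z$ let
$B(x,y,\alpha,\beta)$ be events which depend only on the thresholds in
columns $1,\dots,n$ and have probability at most $Cn^{-20}$. With high
probability none of the events $B(x,y,f(x),f(y))$ occurs.
\end{lemma}

\begin{proof}
Let $H(k)=k-\gamma(n+1)$, where $\gamma$ is the smallest stable path on
$[n,L+1]$ with $\gamma(n)=k$ and $\gamma(L+1)=\gamma(L)$. The function
$H$ is independent of columns $1,\dots,n$, and the law of $H(k)$ does not
depend on $k$. For $k=f(n)$ local minimality gives $H(k)=h_{n+1}$. Since
$0\le h_x-h_{n+1}\le bn$ for $x\le n$, this $k$ satisfies
\[
0\le T-k-nH(k)\le bn^2 .
\]
The expected number of integers $k$ satisfying these inequalities is
\[
\sum_k\P\big(0\le T-k-nH(0)\le bn^2\big)=bn^2+1 .
\]
Each such $k$ leaves $bn+1$ candidates for $h_1$. Given $h_1$ we have
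\begin{equation}
0\le f(x)-(T-xh_1)\le bn^2\qquad(0\le x\le n). \label{crude}
\end{equation}
Thus all quadruples $(x,y,f(x),f(y))$ belong to a list which is
independent of columns $1,\dots,n$ and has expected length at most
$Cn^9$. A union bound over this list proves the claim.
\end{proof}

\subsection{Angle of Repose}

In~\cite{bp} the slope of a growing heap was measured by means of its
centre of mass. For $N$ grains on an infinite platform we define
similarly
\[
\tan\Phi_N=\frac{y_{cm}}{x_{cm}}=\frac{\sum_xh_x^2/2}{\sum_x x\,h_x},
\]
which gives the slope of an ideal triangular heap.

\begin{theorem}\label{angle}
There is a number $z_c\in[a,b]$, depending only on the threshold
distribution, with the following properties. In the stationary state on
a platform of length $L\ge2$, with probability at least $1-CL^{-10}$,
\begin{equation}
|h_x-z_c(L+1-x)|\le C\sqrt{L\ln L}\qquad(1\le x\le L). \label{flank}
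\end{equation}
On the infinite platform, with probability at least $1-CN^{-5}$,
\begin{equation}
|\tan\Phi_N-z_c|\le CN^{-1/4}\sqrt{\ln N}. \label{grow}
\end{equation}
In particular $\Phi_N\to\arctan z_c$ almost surely.
\end{theorem}

To identify $z_c$ we ask how large a height difference $k$ columns can
support. Fix a \emph{start}, i.e.\ two values $\gamma(x)$ and
$\gamma(x+1)$, and put
\[
V_k=\max\sum_{i=1}^k\Delta\gamma(x+i).
\]
The maximum runs over all continuations which are stable at
$x+1,\dots,x+k$. We have $ak\le V_k\le bk$, and the law of $V_k$ does not
depend on the start. Superadditivity was used for a similar purpose
in~\cite{hjj}. The error estimate below follows the martingale and
doubling arguments of first passage percolation~\cite{kesten}.

\begin{lemma}\label{support}
The limit $z_c=\lim_k\E V_k/k$ exists and equals $\sup_k\E V_k/k$. Let
$n\ge2$ and $\Lambda=C_1\sqrt{n\ln n}$ with $C_1$ large. For a fixed
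start the following hold with probability at least $1-Cn^{-20}$.
\begin{itemize}
\item[(a)] $|V_k-z_ck|\le\Lambda$ for all $k\le n$.
\item[(b)] There is one stable continuation $\gamma$ such that
$\sum_{i=1}^k\Delta\gamma(x+i)\ge z_ck-2\Lambda$ for all $k\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the start $\gamma(0)=\gamma(1)=0$. An optimal path for the first $j$
columns can be continued optimally through the next $k$ columns, which
are independent of it. Hence $\E V_{j+k}\ge\E V_j+\E V_k$, and the first
claim follows from Fekete's lemma.

Let $R_j$ be the set of pairs $(\gamma(j),\gamma(j+1))$ reached by paths
stable at $1,\dots,j$. The conditional mean of
$V_k=\max(\gamma(k+1)-\gamma(k))$, given these columns, is a function
$\Psi_j(R_j)$ which increases with the set. Tilt symmetry with
$g(y)=m(y-j)$ gives
\[
\Psi_j(R+(0,m))=\Psi_j(R)+m .
\]
Given $R_{j-1}$, the set $R_j$ lies between the two sets obtained by
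making all thresholds of column $j$ equal to $a$ or equal to $b$. These
two sets differ by the translation $(0,b-a)$. Revealing a column thus
changes the conditional mean by at most $b$, and Azuma's inequality
yields
\begin{equation}
\P(|V_k-\E V_k|>t)\le2\exp\big(-t^2/(2b^2k)\big). \label{azuma}
\end{equation}

Along an optimal path for $V_{2k}$ the terms $\Delta\gamma$ are at most
$b$ and have a nonnegative sum. All partial sums therefore lie in
$[-2bk,2bk]$. Consequently $(\gamma(k),\gamma(k+1))$ belongs to a fixed
set of at most $Ck^3$ pairs. So $V_{2k}$ is at most $V_k$ plus the
maximum of $Ck^3$ variables distributed like $V_k$. By~(\ref{azuma}),
\[
\E V_{2k}\le2\,\E V_k+C\sqrt{k\ln(2k)} .
\]
Dividing by $2k$ and iterating gives
$0\le z_ck-\E V_k\le C\sqrt{k\ln(2k)}$. For large $C_1$ each inequality
in (a) therefore fails with probability at most $n^{-30}$.

For (b) take an optimal path for $V_n$. Its total is at least
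$z_cn-\Lambda$. After $k$ columns it is at one of $Cn^3$ possible starts.
By a union bound over $k$ and these starts, its last $n-k$ terms sum to
at most $z_c(n-k)+\Lambda$. Subtraction gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{angle}]
For $0\le x<L$ the height $h_{x+1}=\sum_{i=x+1}^L\Delta f(i)$ is at most
$V_{L-x}$ for the start $(f(x),f(x+1))$. It is at least $V_{L-x}$ for the
start $(f(x),f(x+1)-1)$. Otherwise a stable path from this second start
would end with $\gamma(L+1)\ge\gamma(L)$, and lowering its last value to
$\gamma(L)$ would contradict local minimality. Lemmas~\ref{union}
and~\ref{support} with $n=L$ give~(\ref{flank}), with right hand side
$\Lambda=C_1\sqrt{L\ln L}$.

For the growing heap choose the largest $L$ with
$z_cL(L+1)/2+L\Lambda\le N$. Then $L$ is of order $\sqrt N$.
By~(\ref{flank}) the path $u_N$ for this finite platform is nonnegative
with high probability. Continued as a constant, it is stable on the half
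line. By least action it lies above the path of the growing heap. The
growing heap therefore has $h_1\ge z_cL-\Lambda$.

We apply Lemma~\ref{support}(a) to the $N+1$ possible starts
$(N,N-h_1)$. With high probability
\[
h_x\ge t_x-2\Lambda\quad(x\le L),\qquad\text{where }t_x=z_c(L+1-x)_+ .
\]
Since $\sum h_x-\sum t_x=O(L\Lambda)$, it follows that
$\sum_x|h_x-t_x|\le CL\Lambda$.

The path $(L'-x)_+(L'+1-x)_+/2$ has $\Delta\gamma\le1$ and is always
stable. For $L'=\lceil\sqrt{2N}\,\rceil$ it starts above $N$. Hence the
heap occupies at most $CL$ columns, each of height at most $CL$. We
conclude that
\[
\sum_xx\,h_x=\frac{z_cL^3}{6}+O(L^2\Lambda),\qquad
\sum_x\frac{h_x^2}{2}=\frac{z_c^2L^3}{6}+O(L^2\Lambda),
\]
which proves~(\ref{grow}). Almost sure convergence follows from the
Borel--Cantelli lemma.
\end{proof}

\subsection{Avalanches and Mass Fluctuations}

If all thresholds are equal, every grain dropped on the stationary pile
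runs to the bottom and $s=L$. For the usual Oslo model simulations
indicate instead $\P(r\ge n)\sim n^{-5/4}$ and
$\P(s\ge\sigma)\sim\sigma^{-5/9}$~\cite{gdm}. We show that any amount of
disorder produces scale free avalanches.

\begin{theorem}\label{aval}
Let $a<b$ and $0<\varepsilon<1/2$. In the stationary state
\begin{equation}
c\,n^{-3/2}(\ln n)^{-1/2}\;\le\;\P(r\ge n)\;\le\;C\,n^{-1+\varepsilon}
\label{range}
\end{equation}
for $C\le n\le L$. For integers $C\le\sigma\le L^{5/2}$,
\begin{equation}
c\,\sigma^{-3/5}(\ln\sigma)^{-1/5}\;\le\;
\frac1\sigma\sum_{t=1}^{\sigma}\P(s\ge t)\;\le\;C\,\sigma^{-1/2+\varepsilon}.
\label{size}
\end{equation}
In particular, if a limit of the size distribution for $L\to\infty$ has
the tail $\P(s\ge\sigma)=\sigma^{1-\tau+o(1)}$, then
\[
\frac32\le\tau\le\frac85 .
\]
\end{theorem}

The inequalities (\ref{range}) and (\ref{size}) require no scaling
hypothesis. The case $n=L$ quantifies the observation of~\cite{bp} that
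the mass of the pile misses many of the small avalanches. Up to
subpolynomial factors, the fraction of drops after which grains leave the
platform lies between $L^{-3/2}$ and $L^{-1}$.

\paragraph{Lower bounds.}
Let $2n\le L$. We use Lemmas~\ref{union} and~\ref{support} at scale $2n$.
Part (a), for the start $(f(0),f(1))$, bounds $f$ from above. The path
$\gamma$ of part (b), for the start $(f(0),f(1)-1)$, bounds $f$ from
below. Indeed, if $\gamma(y)\ge f(y)$ for some $y\ge2$, then
$\min(\gamma,f)$ would contradict local minimality on $[0,y]$. Summing
the estimates of Lemma~\ref{support} we obtain, with high probability,
\[
\big|f(y)-f(0)-y\,(f(1)-f(0))-z_c\,y(y-1)/2\big|\le Cn^{3/2}\sqrt{\ln n}
\]
for all $y\le2n$. The same holds for $f+v=u_{T+1}$.

In the combination $Y_x=2v(x)-v(2x)$ the linear and quadratic terms
cancel. With high probability we therefore have
\[
Y_x\le\Xi:=Cn^{3/2}\sqrt{\ln n}\qquad(1\le x\le n).
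\]
By~(\ref{crude}), $|Y_x|\le Cn^2$ always holds, and by~(\ref{mean}),
$\E Y_x=1$. Since $Y_n\le0$ unless $r\ge n$,
\[
1\le\Xi\,\P(r\ge n)+Cn^{-8}.
\]
This is the lower bound in~(\ref{range}) for $n\le L/2$.

For larger $n$ it suffices to treat $n=L$. The outflow $v(L)$ is one plus
the loss of mass. It is always at most $CL^2$, and by~(\ref{flank}) it is
at most $CL^{3/2}\sqrt{\ln L}$ with high probability. Its mean is~1, so
the same argument applies.

Finally, $\sum_{x=1}^nY_x$ has mean $n$ and is at most $\min(2s,n\Xi)$
with high probability. Hence $\E\min(s,n\Xi)\ge n/3$ for large $n$. We
choose the largest $n$ with $n\Xi\le\sigma$. It is of order
$\sigma^{2/5}(\ln\sigma)^{-1/5}$, and so at most $L/2$. The sum
in~(\ref{size}) equals $\E\min(s,\sigma)$, which gives the lower bound.

\paragraph{Upper bounds.}
By~(\ref{mean}), long avalanches are rare if they necessarily move many
grains past each column. An avalanche which is long and thin is a stable
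path that follows $f$ closely through fresh thresholds. We show that if
such paths were easy to find, one could construct stable paths below the
minimal one.

Let $n\le L$ be large and $\lambda=\lceil\ln n\rceil$. All intervals below
lie in $[0,n]$. We measure the height of a path above its chord by
\[
\delta_\ell\gamma(x)=\gamma(x)-\tfrac12\big(\gamma(x-\ell)+\gamma(x+\ell)\big).
\]
Let $U$ be the smallest stable path on $[x-\ell,x+\ell]$ with given end
values $\alpha,\beta$. It lies below every stable path whose end values
are at least $\alpha,\beta$. One such path is the integer affine function
which starts at $\alpha$ and ends in $[\beta,\beta+2\ell)$. Together with
$\Delta U\le b$ this gives $-b\ell^2/2\le\delta_\ell U(x)\le\ell$.

Let $Q(\ell)$ be the smallest multiple of $1/2$ such that
\[
\P\big(\delta_\ell U(x)>Q(\ell)\big)\le n^{-20}\qquad\text{for all }\alpha,\beta .
\]
It is independent of $x$ and lies in $[-b\ell^2/2,\ell]$. We call a path
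\emph{regular} if $\delta_\ell\gamma(x)\le Q(\ell)$ whenever
$[x-\ell,x+\ell]\subset[0,n]$. By local minimality and
Lemma~\ref{union}, both $f$ and $f+v$ are regular with high probability.
Put
\[
D_\ell(x)=Q(\ell)-\delta_\ell f(x).
\]
Regularity of $f$ means $D_\ell(x)\ge0$. Regularity of $f+v$ means
\begin{equation}
v(x)\le\tfrac12\big(v(x-\ell)+v(x+\ell)\big)+D_\ell(x). \label{sub}
\end{equation}
Expanding the definitions gives the identity
\begin{equation}
D_\ell(x-\ell)+2D_\ell(x)+D_\ell(x+\ell)=D_{2\ell}(x)+4Q(\ell)-Q(2\ell).
\label{double}
\end{equation}

Now hold $f$ fixed and draw new independent thresholds. The \emph{width}
$w(I)$ of an interval $I$ is the smallest integer $w\ge1$ for which, with
probability at least $1/2$, there is a stable path on $I$ with
$f<\gamma\le f+w$. The width is determined by $f$ and increases with $I$.
By~(\ref{crude}) a suitable affine path shows that $w(I)\le bn^2+1$.

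\begin{lemma}\label{width}
If $I=[x-\ell,x+\ell]$ and $\ell\ge n^{1/5}$, then
\[
D_\ell(x)+\ell\le C_2\lambda^5\,w(I).
\]
\end{lemma}

\begin{proof}
Write $w=w(I)$ and $q=\P(\theta=b)$, so that $0<q<1$. Consider four
consecutive windows of $m$ columns immediately to the right of $x$. A
path in the strip $f<\gamma\le f+w$ with $\Delta\gamma=b$ throughout a
window is determined there by two values. It is stable only if $m$
specified thresholds equal $b$. The probability that such a path exists
for some window is at most $4w^2q^m$. We choose $m\le C\lambda$ so that
this is at most $1/4$. For large $n$ we have $4m<\ell$.

It follows that there are fixed columns $j_1,\dots,j_4$, one in each
window, with the following property. With probability at least
$1/(4m^4)$ the strip contains a path which is stable at all other
interior columns and has $\Delta\gamma(j_i)\le b-1$ for each $i$. This
event does not involve the thresholds in the columns $j_i$. We select
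such a path without looking at them. With probability $q^4$ its four
thresholds $\theta(j_i,\gamma(j_i))$ equal $b$, and then it has a spare
unit of slope at each $j_i$.

Put $g(y)=\sum_i(y-j_i)_+$, so that $\Delta g$ is $1$ at the $j_i$ and
$0$ elsewhere. Let $A$ be any integer affine function and $F=f+g+A$. By
tilt symmetry the strip $F<\gamma\le F+w$ contains a stable path with
probability at least $\eta=q^4/(4m^4)$.

Given $\alpha,\beta$, choose $A$ such that $F(x-\ell)=\alpha$ and
$\beta\le F(x+\ell)<\beta+2\ell$. Let $K=\lceil20\lambda/\eta\rceil$. The
strips
\[
F+iw<\gamma\le F+(i+1)w,\qquad 0\le i<K,
\]
use disjoint sets of thresholds. With probability at least $1-n^{-20}$
one of them contains a stable path, which lies above $U$. In that case
\[
\delta_\ell U(x)\le\delta_\ell f(x)+\delta_\ell g(x)+\ell+Kw .
\]
Since $\alpha,\beta$ were arbitrary, the right hand side is at least
$Q(\ell)$. Now $\delta_\ell g(x)\le-2\ell+8m$, and hence
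$D_\ell(x)+\ell\le8m+Kw\le C_2\lambda^5w$.
\end{proof}

Lemma~\ref{width} will force a long avalanche to be thick at some point.
To use~(\ref{mean}) we must also exclude that this point is a narrow
spike. This requires a suitable length scale.

\medskip\noindent
\emph{Choice of the scale.} Put $G(k)=\max\{4Q(k)-Q(2k),\,k\}$, so that
$k\le G(k)\le Ck^2$. Let $\ell_0$ be the largest power of two not
exceeding $n/\lambda^3$. Among the powers of two up to $\ell_0$ let
$\ell$ maximize $G(\ell)/\ell^\varepsilon$. This choice is not random. For
all powers of two $k\le\ell$,
\begin{equation}
G(k)\le G(\ell)\,(k/\ell)^\varepsilon,\qquad\text{and}\qquad
G(\ell)\ge\ell_0^{\,1-\varepsilon}. \label{scale}
\end{equation}
The second inequality implies $\ell\ge c\,\ell_0^{1/4}\ge n^{1/5}$, so
Lemma~\ref{width} applies.

\medskip\noindent
\emph{A thick point.} Divide $[0,\ell\lambda^3]$ into $20\lambda$ disjoint
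blocks of nearly equal length. Around the centre of each block consider
the intervals $I_i$ of radius $2i\ell$, $i=1,2,\dots$. Since
$1\le w\le bn^2+1$, there is a first $i\le C\lambda$ with
\[
w(I_{i+1})\le2\,w(I_i).
\]
For large $n$ the interval $I_{i+1}$ fits into the block. We select
$I_i$. The $20\lambda$ selected intervals depend only on $f$.

Given $f$, the thresholds above $f$ are fresh. A selected interval $I$
carries a stable path with $f<\gamma<f+w(I)$ with probability less than
$1/2$, independently of the others. Except with probability
$2^{-20\lambda}\le n^{-10}$, some selected interval $I$ carries no such
path. If $r\ge n$, then $f+v$ is stable and lies strictly above $f$ on
$I$. Hence
\[
v(x)\ge w(I)\qquad\text{for some }x\in I .
\]

\noindent
\emph{The thick point is not a spike.} Suppose in addition that $f$ and
$f+v$ are regular, and put $M=4C_2\lambda^5w(I)$. Lemma~\ref{width},
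together with~(\ref{double}) at the centre of $I$, gives
\[
G(\ell)\le M .
\]
If $|y-x|\le\ell$, then $[y-\ell,y+\ell]$ lies in the next larger
interval, whose width is at most $2w(I)$. Lemma~\ref{width} thus gives
$D_\ell(y)\le M$.

From~(\ref{double}) and $D\ge0$ we have
$D_k(y)\le\frac12(D_{2k}(y)+G(k))$. We use~(\ref{scale}) and
$2^\varepsilon+\frac12<2$. Downward induction over the powers of two
$k\le\ell$ then yields
\[
D_k(y)\le2M(k/\ell)^\varepsilon\qquad(|y-x|\le\ell).
\]
Let $\kappa$ be a power of two with $2\le\kappa\le\ell$. We
apply~(\ref{sub}) successively at the scales $1,2,\dots,\kappa/2$. The
sums $\pm1\pm2\pm\dots\pm\kappa/2$ run once through the odd integers in
$(-\kappa,\kappa)$. Therefore
\[
w(I)\le v(x)\le\frac1\kappa\sum_{|i|<\kappa}v(x+i)
+C\lambda^5(\kappa/\ell)^\varepsilon\,w(I).
\]
There is a nonrandom choice $\kappa\ge c\,\ell\lambda^{-5/\varepsilon}$
which makes the last term at most $w(I)/2$. Using $G(\ell)\le M$ we obtain
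\begin{equation}
\sum_{y=0}^{\ell\lambda^3}v(y)\ge\frac{\kappa\,w(I)}{2}
\ge c\,\ell\,G(\ell)\,\lambda^{-5-5/\varepsilon}. \label{fat}
\end{equation}

\noindent
\emph{End of the proof.} Outside an event of probability $Cn^{-10}$,
every avalanche with $r\ge n$ satisfies~(\ref{fat}). The right hand side
of~(\ref{fat}) is not random, and the left hand side has mean
$\ell\lambda^3+1$. Markov's inequality and~(\ref{scale}) give
\[
\P(r\ge n)\le Cn^{-10}+\frac{C\lambda^{8+5/\varepsilon}}{G(\ell)}
\le Cn^{-1+2\varepsilon}.
\]
As $\varepsilon$ is arbitrary, (\ref{range}) follows.

For the size take $n=\lceil\sqrt t\,\rceil$. An avalanche with $s\ge t$
either has $r\ge n$ or has at least $t$ topplings in the first $n$
columns. By~(\ref{mean}),
\[
\P(s\ge t)\le\P(r\ge n)+n/t\le Ct^{-1/2+\varepsilon},
\]
where $\P(r\ge n)=0$ if $n>L$. Summation over $t$ gives the upper bound
in~(\ref{size}). The bounds on $\tau$ follow by letting $L\to\infty$
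in~(\ref{size}) and comparing powers of $\sigma$. \qed

\subsection{Influence of the Particle Shape}

In~\cite{bp} the steepest piles were formed by the grains most similar to
squares. In the present model grains which interlock better correspond to
larger thresholds. Raising thresholds preserves all stable paths, so by
Lemma~\ref{support} it cannot lower $z_c$. The lemma also gives
$z_c\ge\E V_1=\E\theta$.

The slope can exceed this average considerably. Suppose that a grain
normally supports the slope $a$, but with a small probability $p$ it
interlocks and supports $a+J$. The mean threshold grows linearly in $p$,
whereas the angle of repose grows with a smaller power.

\begin{theorem}\label{shape}
For small $p$, with constants depending only on $J$,
\[
\begin{array}{ll}
c\,p^{1/2}\le z_c-a\le C\,p^{1/2}&\quad\text{if }J\ge2,\\[1ex]
c\,p^{2/3}\le z_c-a\le C\,p^{2/3}&\quad\text{if }J=1.
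\end{array}
\]
\end{theorem}

The same two powers occur in the theories of Friedel and Labusch for
dislocations held by dilute obstacles~\cite{fl}. A square root law for a
continuous dislocation model was proved in~\cite{cdo}.

\begin{proof}
Put $m=1$ for $J\ge2$ and $m=2$ for $J=1$. The claimed power is
$m/(m+1)$. We subtract $ax(x-1)/2$ from all paths. By tilt symmetry the
thresholds become $0$ and $J$, and $z_c$ becomes $z_c-a$. We call the
points with threshold $J$ \emph{obstacles} and use the start
$\gamma(0)=\gamma(1)=0$. The straight path shows that $V_k\ge0$.

For the lower bound let $k=\lceil p^{-m/(m+1)}\rceil$. Any point $(x,-d)$
with $k<x\le2k$ and $1\le d\le k$ can be reached with a single term
$\Delta\gamma=-1$. If $J\ge2$, one obstacle in this square gives
$V_{2k}\ge1$. If $J=1$, two obstacles in the same row suffice: the first
makes the path horizontal and the second gives the gain. Each of the $k$
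rows contains at least $m$ obstacles with probability at least
$c(pk)^m\ge c/k$, independently of the others. Hence $\E V_{2k}\ge c$ and
$z_c-a\ge c/k$.

For the upper bound let $k$ be arbitrary. Read the nonzero terms
$\Delta\gamma$ of an optimal path for $V_k$ from left to right. Whenever
$m$ successive unmarked ones are positive, mark them as a group. Let $j$
be the number of groups. In the stretches before, between and after the
groups, every sum of consecutive terms is at most~1. Thus
\[
V_k\le(mJ+1)j+1 .
\]
Let $1-d_i$ be the sum over the stretch preceding group $i$. Let $t_i$ be
the distance from the end of group $i-1$, or from column $0$ if $i=1$, to
the beginning of group $i$. Then $d_i\ge0$ and $\sum t_i\le k$. Since
$V_k\ge0$, also $\sum d_i\le(mJ+1)j+1$.

The partial sums within stretch $i$ lie in $[-d_i,1]$. Given the position
and direction of the path after the preceding group, there are therefore
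at most $t_i(d_i+1)$ possible positions at the beginning of group $i$.
This position, the number $d_i$, and the columns and terms of the group
determine the $m$ obstacles it uses. They also determine the position and
direction with which the path leaves the group.

For $j\ge1$ there are at most $\binom{k}{mj}\le(Ck/j)^{mj}$ choices of
columns and at most $C^j$ choices of the $d_i$ and of the marked terms.
By the inequality of arithmetic and geometric means there are at most
$\prod_i t_i(d_i+1)\le(Ck/j)^j$ choices of positions. Each choice requires
$mj$ specified obstacles. The probability of $j$ groups is thus at most
\[
\big[\,C\,p^m\,(k/j)^{m+1}\big]^j .
\]
This is at most $2^{-j}$ for $j\ge C'p^{m/(m+1)}k$. Hence
$\E V_k\le Cp^{m/(m+1)}k+C$. Dividing by $k$ and letting $k\to\infty$
completes the proof.
\end{proof}

\section{Conclusion}

For a pile with bounded random thresholds we proved that the flank is
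straight up to deviations of order $\sqrt{L\ln L}$, and that the angle of
a growing heap converges to a value fixed by the threshold distribution.
Rare interlocking positions raise this angle with the power $1/2$ or
$2/3$ of their frequency.

Any disorder in the thresholds produces avalanches on all scales. Their
range and size obey upper and lower power law bounds uniformly in the
length of the platform. The resulting interval $3/2\le\tau\le8/5$ contains
the conjectured value $14/9$~\cite{gdm} and excludes $1.4$. The exponent
measured in~\cite{bp} is therefore either not asymptotic or due to
features which the threshold description lacks, such as inertia.

We have not proved that $\tau$ exists as an exact exponent or that it
equals $14/9$. It also remains open to derive the threshold distribution
from the geometry and the equations of motion of a given grain.

\end{document}
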